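\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\HHom}{{\mathcal H}om}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Pluri-theta divisors at the critical coefficient in Char $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $(X,\Theta)$ be any PPAV of dimension $g$ in characteristic $p>0$ and let $D\in|m\Theta|$. We prove that $(X,\frac1mD)$ is klt whenever $\lfloor\frac1mD\rfloor=0$. Unless $(X,\Theta)$ is a product of elliptic curves, $\mult_x(D)\le m(g-\delta_g)$ with $\delta_g>0$ depending only on $g$. We also determine when $(X,\frac1mD)$ is strongly $F$-regular, if $p\nmid m$ or if $X$ is simple.
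\end{abstract}
\maketitle

\section{introduction}
Let $D\in|m\Theta|$ be a pluri-theta divisor on a principally polarized abelian variety (PPAV) $(X,\Theta)$ of dimension $g$. Over $\mathbb C$ the pair $(X,\frac1mD)$ is log canonical, it is Kawamata log terminal (klt) if $\lfloor\frac1mD\rfloor=0$, and points of multiplicity $mg$ occur only on products of elliptic curves (see \cite{Kollar95}, \cite{EL97} and \cite{Hacon99}). In characteristic $p>0$, Hacon \cite{Hacon11} proved that $(X,\frac{1-\epsilon}mD)$ is strongly $F$-regular for $0<\epsilon<1$, and left the statement on multiplicity $mg$ open. For $\epsilon=0$ and $\lfloor\frac1mD\rfloor=0$, Hacon and Patakfalvi \cite[\S1.3]{HP22}, building on \cite{Watson16}, obtained $F$-regularity under three hypotheses: $\Theta$ is irreducible, $p\nmid m$, and $X$ has no supersingular factor. Here we treat $\epsilon=0$ without these hypotheses.

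We write $(X,\Theta)=\prod(X_i,\Theta_i)$ with each $\Theta_i$ a prime divisor, and denote the projections by $\pr_i$. In the next three theorems the ground field is algebraically closed of characteristic $p>0$, $\Delta\equiv\Theta$ is an effective $\Q$-divisor, and $m$ is its index. After translating $\Theta$ we have $\Delta=\frac1mD$ with $D\in|m\Theta|$.

\begin{thm}\label{t-klt}
The log canonical centers of $(X,\Delta)$ are exactly the intersections of components of $\lfloor\Delta\rfloor$. In particular, $(X,\Delta)$ is klt if and only if $\lfloor\Delta\rfloor=0$.
\end{thm}

This answers Hacon's question, with a gap that is independent of $m$ and $p$.

\begin{thm}\label{t-gap}
If $\mult_x(\Delta)=g$ for some $x$, then $(X,\Theta)$ is a product of elliptic curves and $\Delta$ is a translate of $\Theta$. Moreover, there is $\delta_g>0$, depending only on $g$, such that $\mult_x(\Delta)\le g-\delta_g$ for all $x$ whenever $(X,\Theta)$ is not a product of elliptic curves.
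\end{thm}

Strong $F$-regularity has exceptions that are absent in characteristic $0$. Call $(X,\Theta)$ {\bf special} if $g\ge2$, $\Theta$ is prime, $X$ is supersingular, and $X$ and a translate of $\Theta$ are defined over a finite field. We will see in \eqref{p-R} that a special PPAV carries a unique effective $\Q$-divisor $R\equiv\Theta$ of index prime to $p$ for which the origin is a center of $F$-purity.

\begin{thm}\label{t-F}
\begin{enumerate}
\item $(X,\Delta)$ is strongly $F$-regular if and only if it is sharply $F$-pure and there is no inequality $\Delta\ge\pr_i^*\Gamma$, where $\Gamma$ is a translate of $\Theta_i$ or, if $(X_i,\Theta_i)$ is special, of $R_i$. Sharp $F$-purity is automatic if $p\nmid m$.
\item If $m$ is a power of $p$, then $(X,\Delta)$ fails to be strongly $F$-regular exactly along $\{x: x+S_D\subset\Theta\}$, for an explicit finite subscheme $S_D\subset X$.
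\item If $m$ is not a power of $p$ and $X$ is simple, then $(X,\Delta)$ is strongly $F$-regular.
\end{enumerate}
\end{thm}

\begin{rmk}
In \eqref{t-klt} one cannot replace klt by strongly $F$-regular, for two separate reasons. First, if $\Theta$ is prime and $g\ge2$, there is always a counterexample with $m=p$; see \eqref{r-ex}. Second, let $X$ be the Jacobian of a supersingular curve of genus $2$ over $\overline\FF_p$ (these exist for all $p$, cf. \cite{IKO86}). As $\Theta$ is smooth, $R$ is not a translate of $\Theta$, so $\lfloor R\rfloor=0$ by \eqref{l-factor}. Thus $R$ is a counterexample with $p\nmid m$.
\end{rmk}

\begin{rmk}
Our $\delta_g$ is not effective. Over $\mathbb C$ there are explicit bounds for the multiplicities of irreducible theta divisors, see \cite{Lozovanu24} and \cite{KMPS26}. If $X$ is not simple and $m$ is a multiple, but not a power, of $p$, we do not list the pairs that fail to be sharply $F$-pure.
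\end{rmk}

Hacon's proof produces sections of twists of an ideal by means of the Fourier-Mukai transform. At $\epsilon=0$ the positivity it needs is lost, and following \cite{Watson16} and \cite{HP22} we study the associated points of the transform of a Cartier module. To allow $p\mid m$, we build this module from a log canonical place, inside $\OO_X(r\Theta)$ where $r$ is the $p$-part of $m$. To allow supersingular factors, we replace the linearity of cohomology support loci by a dimension count. For prime $\Theta$ this leaves only centers that are divisors or points. Points do occur as centers of $F$-purity, so a further argument is needed to exclude them as log canonical centers. We show that such a center would force the unit roots of a family of $L$-functions to lie in one number field, and we reach a contradiction by Galois conjugation.

\section{preliminaries}
The ground field $k$ is algebraically closed of characteristic $p>0$, subvarieties are integral and closed, $F$ is the absolute Frobenius, and $q$ denotes a power of $p$.

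\subsection{Test ideals and valuations}
We use the following facts from \cite{BMS08} and \cite{Schwede10}. Let $X$ be smooth, trivialize $\omega_X$ locally, and let $\Tr^e:F^e_*\OO_X\to\OO_X$ be the trace. For an ideal $J$ we have $f\in J^{[p^e]}$ if and only if $\Tr^e(F^e_*f\OO_X)\subset J$. The test ideal is
$$\tau(X,\Delta)=\Tr^e\big(F^e_*\OO_X(-\lceil p^e\Delta\rceil)\big)$$
for $e\gg0$, or for any $e$ such that $p^e\Delta$ is integral. In particular $\tau(X,q\Delta)\subset\tau(X,\Delta)^{[q]}$. The pair is {\bf strongly $F$-regular} if $\tau(X,\Delta)=\OO_X$. It is {\bf sharply $F$-pure} if for each $x$ there is $q>1$ such that the equation of $\lceil(q-1)\Delta\rceil$ is not in $\m_x^{[q]}$. The first property implies the second.

Suppose that $(X,\Delta)$ is sharply $F$-pure of index prime to $p$. A subvariety $Z\ne X$ is a center of $F$-purity, or {\bf $F$-center}, if $hI_Z\subset I_Z^{[q]}$ for some $q>1$ with $(q-1)\Delta={\rm div}(h)$. The same then holds for all powers of $q$. The ideal $\tau(X,\Delta)$ is the smallest $J\neq0$ with $hJ\subset J^{[q]}$, and the pair is strongly $F$-regular if and only if it has no $F$-center.

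Let $v=\ord_E$ for a prime divisor $E$ on a normal birational model $Y\to X$, let $Z$ be its center on $X$, and put $A(v)=1+\ord_E(K_{Y/X})$. If $(X,\Delta)$ is log canonical and $v(\Delta)=A(v)$, then $v$ is an {\bf lc place} and $Z$ is an {\bf lc center}. In coordinates at a general point of $E$, the trace sends $x^I\,d\log x_1\wedge\dots\wedge d\log x_g$ either to $0$ or to the same form with exponent $I/p^e$. Hence
\begin{equation}\label{e-tr}
v(\Tr^e f)+A(v)\ge p^{-e}\big(v(f)+A(v)\big).
\end{equation}
Applying this to all multiples of $f$ gives
\begin{equation}\label{e-br}
v(f)>(q-1)A(v)\quad\Longrightarrow\quad f\in I_Z^{[q]}.
\end{equation}

\subsection{Abelian varieties and the Fourier-Mukai transform}
Put $L=\OO_X(\Theta)$ and identify $\widehat X$ with $X$ so that $L\otimes P_y=\OO_X(\Theta_y)$, where $\Theta_y=\{x:x+y\in\Theta\}$. For a subvariety $W$, let $[n]W$ be its image under multiplication by $n$, and let $\langle W\rangle$ be the abelian subvariety generated by $W-W$.

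Let $\mathbf R\hat S$ and $\mathbf RS$ be the functors of \cite{Mukai81}, and set $\Phi(M)=\mathbf R\HHom(\mathbf R\hat S(M),\OO_{\widehat X})$. This is an anti-equivalence of derived categories, and
$$\mathbf RS\circ\Phi=\mathbf R\HHom(-,\OO_X),\qquad \Phi\circ F_*=V^*\circ\Phi .$$
Here $V$ is the Verschiebung, regarded as the finite flat endomorphism of the scheme $\widehat X$ with $V\circ F=[p]$. So $V=[p]$ on points, and $V^*G\equiv pG$ for every divisor $G$. We have $\Phi(P_y)=k(-y)$. The evaluation $L\to k(x)$ transforms into a map of line bundles $\Phi(k(x))\to\Phi(L)$ with zero divisor $\Theta_x$.

\begin{lem}\label{l-sec}
For a subvariety $Z$ put $Z^*=\{y:Z+y\subset\Theta\}$.
\begin{enumerate}
\item If $H^0(I_Z^{[q]}\otimes L^q\otimes P_y)\ne0$, then $y\in[q]Z^*$.
\item $H^0(\m_x^{[q]}\otimes L^j\otimes P_y)=0$ for all $x,y$ and all $j<q$.
\end{enumerate}
\end{lem}
\begin{proof}
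If $q=p^e$, the group in (1) is $H^0(I_Z\otimes L\otimes F^e_*P_y)$. Since $\Phi(F^e_*P_y)=V^{e*}k(-y)$, the bundle $F^e_*P_y$ is filtered by line bundles $P_{y'}$ with $qy'=y$. One of them has $H^0(I_Z\otimes L\otimes P_{y'})\neq0$, that is, $y'\in Z^*$. For (2), multiply by a non-zero section of $L^{q-j}\otimes P_{y'}$ with $y'$ general and apply (1).
\end{proof}

Part (2) is a form of Hacon's theorem. Applied to powers of the equation of $D$, it shows that $(X,\Delta)$ is sharply $F$-pure if $p\nmid m$. Together with \eqref{e-br}, it shows that $(X,\Delta)$ is always log canonical. The next lemma is standard.

\begin{lem}\label{l-factor}
Every component of $\lfloor\Delta\rfloor$ is a translate of some $\pr_i^*\Theta_i$. If $\Delta\ge\pr_i^*\Gamma$ with $\Gamma\equiv\Theta_i$, then $\Delta-\pr_i^*\Gamma$ is pulled back from $\prod_{j\ne i}X_j$.
\end{lem}
\begin{proof}
If $G$ is such a component, then $G$ and $\Theta-G$ are nef. So the Rosati-symmetric endomorphism $\alpha=\phi_\Theta^{-1}\phi_G$ is semisimple with all eigenvalues in $[0,1]$ (see \cite[\S\S16, 21]{Mumford70}). They are algebraic integers and are permuted by conjugation, so they equal $0$ or $1$. Thus $X={\rm im}\,\alpha\times\ker\alpha$ as a PPAV, and $G$ is the pull-back of a theta divisor on the first factor. In the second assertion, $\Delta-\pr_i^*\Gamma$ is effective and numerically trivial on the cosets of $X_i$.
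\end{proof}

For simple abelian varieties the next statement is due to Debarre and Moonen \cite{DM25}, who also review the earlier results in characteristic $0$. We need arbitrary abelian varieties, and give a different proof.

\begin{lem}\label{l-sum}
Let $Z,W$ be subvarieties of an abelian variety $X$. If $\Sigma=Z+W$ has finite stabilizer, then $\dim\Sigma=\dim Z+\dim W$.
\end{lem}
\begin{proof}
Suppose not, and let $n=\dim\Sigma$. The fibers of $Z\times W\to\Sigma$ have positive dimension and embed in $Z$, so they all meet any hyperplane section of $Z$. Replacing $Z$ repeatedly by a component of such a section, we may assume that $\dim Z+\dim W=n+1$.

Let $\eta$ be the $\ell$-adic class of a very ample divisor, $\alpha=\eta^{n+1}$, and $\mu_{a,b}(x,y)=ax+by$. Then
$$\mu_{a,b}^*\alpha=\sum_j a^jb^{2n+2-j}\alpha_j,\qquad \alpha_j\in H^j(X)\otimes H^{2n+2-j}(X).$$
Only $j=2\dim Z$ contributes to $\int_{Z\times W}\mu_{a,b}^*\alpha$. This integral vanishes for $a=b=1$, hence for all $a,b$. Let $G\subset X\times\Sigma$ be the image of $Z\times W$ under $(z,w)\mapsto(z,z+w)$. Then $\int_G\mu_{1,b}^*\alpha=\int_{Z\times W}\mu_{1+b,b}^*\alpha=0$ for all $b$, and so $\int_G\alpha_2=0$.

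Let $C$ be the projection to the first factor of $G\cdot(1\otimes\eta^n)$. It is a non-zero effective $1$-cycle. Since $\eta^n$ spans $H^{2n}(\Sigma)$, we get
$$\int_{C\times\Sigma}\mu_{1,1}^*\alpha=\int_{C\times\Sigma}\alpha_2=(\Sigma\cdot\eta^n)\int_G\alpha_2=0 .$$
Therefore $\dim(C_0+\Sigma)=n$ for each component $C_0$ of $C$. Then $C_0-C_0$ stabilizes $\Sigma$, a contradiction.
\end{proof}

An abelian variety is {\bf supersingular} if it is isogenous to one defined over a finite field whose Frobenius endomorphism is a power of $[p]$. It is then isogenous to a power of an elliptic curve, and $[p]$ is bijective on it. We use the following case of a theorem of Pink and R\"ossler.

\begin{thm}[{\cite[3.1]{PR04}}]\label{t-PR}
Let $W$ be a subvariety with finite stabilizer such that $[q]W$ is a translate of $W$ for some $q>1$. Then $\langle W\rangle$ is supersingular (possibly zero).
\end{thm}

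\subsection{Cartier modules}\label{ss-C}
Fix $q=p^s>1$. A {\bf Cartier module} is a coherent sheaf $M$ on $X$ with a map $\phi:F^s_*M\to M$. The sheaves $M_e=F^{es}_*M$ form an inverse system. The generic vanishing theorem of Hacon and Patakfalvi (\cite[3.1.1, 3.1.2]{HP16}, see also \cite{Baudin25}) states that $\varinjlim\mathcal H^i\Phi(M_e)=0$ for $i\ne0$. Hence
$$\Lambda(M)=\varinjlim\mathcal H^0\Phi(M_e)$$
is an exact contravariant functor. It kills nilpotent modules. For a scheme point $w\in\widehat X$ and a line bundle $N$ on $X_{k(w)}$, put $H^i_\infty(M,N)=\varinjlim H^i(X_{k(w)},M_e\otimes N)^\vee$. Base change gives
\begin{equation}\label{e-tor}
\Tor_i(\Lambda(M)_w,k(w))=H^i_\infty(M,P_w).
\end{equation}

Let $\Lambda_e(M)\subset\Lambda(M)$ be the image of the $e$-th term. There is a functorial identification $V^{s*}\Lambda(M)=\Lambda(M)$, under which $V^{s*}\Lambda_e(M)=\Lambda_{e+1}(M)$. Also
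\begin{equation}\label{e-supp}
\Supp\Lambda_0(M)\subset\{y:H^0(M\otimes P_y)\ne0\}.
\end{equation}
If $M$ is an ample line bundle, then $\Lambda(M)$ is a direct limit of vector bundles, so it is flat. If $M$ is torsion free of rank one and $\phi\ne0$, then $\Lambda(M)\ne0$, because $\HHom(M,\OO_X)$ injects into $\varinjlim\HHom(M_e,\OO_X)=\mathbf R^0S(\Lambda(M))$.

\begin{prop}\label{p-van}
Let $M$ be a Cartier module annihilated by the ideal of a subvariety $Z$, and let $w$ be the generic point of a subvariety $W\subset\widehat X$.
\begin{enumerate}
\item Let $B\subset X$ be an abelian subvariety, $\pi:X\to Y=X/B$ the quotient, and $b$ the codimension of the image of $W$ in $\widehat B$. Then $H^i_\infty(M,P_w)=0$ for $i>b+\dim\pi(Z)$.
\item If $H^{\dim Z}_\infty(M,P_w)\ne0$, then $\dim\langle Z\rangle+\dim\langle W\rangle\le g$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\kappa=k(w)$.

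(1) The map $\iota:\widehat Y_\kappa\to\widehat X$, $y\mapsto w+y$, is a flat base change of ${\rm Spec}\,\kappa\to\widehat B$. So it has Tor-dimension at most $b$. An ample line bundle $H$ on $Y$ equals $\mathbf RS(\mathcal E)[\dim Y]$ for a vector bundle $\mathcal E$ on $\widehat Y$. The projection formula and Serre duality give
$$H^i(M_e\otimes P_w\otimes\pi^*H)^\vee=H^{-i}(\widehat Y_\kappa,\mathbf L\iota^*\Phi(M_e)\otimes\mathcal E^\vee).$$
In the limit we may replace $\Phi(M_e)$ by the sheaf $\Lambda(M)$. Thus $H^i_\infty(M,P_w\otimes\pi^*H)=0$ for $i>b$.

Now let $n=\dim\pi(Z)$, take $H$ very ample, and choose $n+1$ sections with no common zero on $\pi(Z)$. Their Koszul complex gives compatible right resolutions of the sheaves $M_e$, in degrees $0,\dots,n$, by sums of sheaves $M_e\otimes\pi^*H^j$ with $j>0$. This proves (1).

(2) Let $G=\HHom_Z(M,\omega_Z)$. It is torsion free on $Z$, and by duality $\phi$ induces a $q$-linear endomorphism $\psi$ of $G$. The hypothesis says that a section of some $F^{es}_*G\otimes P_w^{-1}$ on $Z_\kappa$ survives all iterates of $\psi$.

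Over $\Omega=\overline{k(Z)}$, the space $G\otimes\Omega$ is the direct sum of a nilpotent part and a part with a $\psi$-fixed basis. The coordinates $\lambda_j:G\to\Omega$ for this basis satisfy $\lambda_j\circ\psi=\lambda_j^q$, and their common kernel is killed by a power of $\psi$. Locally $\lambda_j(G)$ is a finite $\OO_Z$-module stable under $q$-th powers, so its elements are integral over $\OO_Z$. Hence the $\lambda_j^{1/q^e}$ are $\OO_Z$-linear maps $F^{es}_*G\to\OO_{Z'}$, for some variety $Z'$ finite and surjective over $Z$. One of them does not kill our section, so $H^0(Z'_\kappa,P_w^{-1})\ne0$.

By semicontinuity, for each $y\in W$ the numerically trivial bundle $P_y^{-1}$ has a section on $Z'$ and so is trivial there. The same then holds for $y\in\langle W\rangle$. For every smooth projective curve $C\to Z'$, the map $\langle W\rangle\to{\rm Pic}^0(C)$ is therefore zero, and dually $C\to X\to\widehat{\langle W\rangle}$ is constant. So the surjection $X\to\widehat{\langle W\rangle}$ kills $\langle Z\rangle$.
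\end{proof}

\subsection{Unit roots}\label{ss-U}
Let $Y$ be a projective variety over $\FF_q$, $N$ a line bundle, $h\in H^0(N^{q-1})$, and $j:U\to Y$ the locus $h\neq0$. The $q$-linear map $\psi(a)=ha^q$ gives an Artin-Schreier sequence of \'etale sheaves
$$0\to j_!\overline\LL\to N^{-1}\xrightarrow{\,1-\psi\,}N^{-1}\to0,$$
where $\overline\LL$ is an $\FF_q$-local system of rank one on $U$. We take cohomology over $\overline\FF_q$. Then $\dim_{\FF_q}H^i_c(U,\overline\LL)$ is the {\bf stable rank} of $\psi$ on $H^i(Y,N^{-1})$, that is, the rank of its high iterates.

Let $\Z_q$ be the ring of Witt vectors of $\FF_q$ and let $\LL=\LL(N,h)$ be the Teichm\"uller lift of $\overline\LL$ to a lisse $\Z_q$-sheaf. This construction commutes with pull-back and is multiplicative in $(N,h)$. For a power $q'$ of $q$, replacing $(q,h)$ by $(q',h^{(q'-1)/(q-1)})$ just extends the ground field and the coefficients.

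Fix an embedding $\overline\Q\subset\overline\Q_p$. The $L$-function $L(U,\LL,t)$ is a rational function with cyclotomic coefficients. We need Katz's conjecture, proved by Emerton and Kisin.

\begin{thm}[\cite{EK01}]\label{t-EK}
On the closed $p$-adic unit disc, $L(U,\LL,t)$ has the same zeros and poles, with multiplicities, as $\prod_i\det(1-t\,{\rm Fr}\mid H^i_c(U,\LL)\otimes\Q)^{(-1)^{i+1}}$.
\end{thm}

\section{main results}
\subsection{Two reductions}

\begin{prop}\label{p-key}
Assume that $\Theta$ is prime. Let $r=p^a$ with $a\geq0$, and give $N=L^r$ a non-zero Cartier structure. Let $Z\ne X$ be a subvariety, and let $K\subset M\subset N$ be Cartier submodules such that $N/M$ is nilpotent and
$$I_ZM\subset K\subset I_Z^{[r]}N .$$
Then $Z$ is a point or a translate of $\Theta$.
\end{prop}
\begin{proof}
Since $\Lambda(N)=\Lambda(M)$, there is an exact sequence
\begin{equation}\label{e-seq}
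0\to\Lambda(M/K)\to\Lambda(N)\to\Lambda(K)\to0 .
\end{equation}
By Subsection \ref{ss-C}, $\Lambda(N)$ is flat and $\Lambda(K)\ne0$. Let $w$ be an associated point of $\Lambda(K)$, with closure $W$ of codimension $c$. By \eqref{e-supp} and \eqref{l-sec}, $[q^e]W\subset[r]Z^*$ for some $e$. So $c\ge1$, and there is a subvariety $W'$ with
$$[r]W'=[q^e]W\qquad{\rm and}\qquad Z+W'\subset\Theta .$$
The Koszul complex gives $\Tor_c(\Lambda(K)_w,k(w))\cong{\rm Hom}(k(w),\Lambda(K)_w)\ne0$. By \eqref{e-seq} and \eqref{e-tor},
\begin{equation}\label{e-nv}
H^{c-1}_\infty(M/K,P_w)\ne0 .
\end{equation}

Let $B$ be the largest abelian subvariety stabilizing $Z+W'$, and use the notation of \eqref{p-van}. By \eqref{e-nv}, $c-1\le b+\dim\pi(Z)$. A general fiber of the map from $W$ to its image in $\widehat B$ has dimension $\dim Y+b-c$. It lies in a coset of $\widehat Y\subset\widehat X=X$, on which $\pi$ is finite. Hence $\dim\pi(W')=\dim\pi(W)\ge\dim Y+b-c$, and so
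$$\dim\pi(Z)+\dim\pi(W')\ge\dim Y-1 .$$
As $\pi(Z+W')$ has finite stabilizer, \eqref{l-sum} gives $\dim(Z+W')\ge g-1$. Thus $Z+W'=\Theta$, and $\dim Z+\dim W'=g-1$ by \eqref{l-sum} again.

In particular $c-1=\dim Z$. Since $\langle W'\rangle=\langle W\rangle$, \eqref{e-nv} and \eqref{p-van} give $\dim\langle Z\rangle+\dim\langle W'\rangle\le g$. Therefore one of $Z$, $W'$ is a translate of an abelian subvariety. That subvariety stabilizes $\Theta$, so it is zero.
\end{proof}

In the next lemma, ``center'' means either lc center throughout or, if $p\nmid m$, $F$-center throughout.

\begin{lem}\label{l-prod}
Let $Z$ be a center of $(X,\Delta)$.
\begin{enumerate}
\item Suppose that $(X,\Theta)=(X',\Theta')\times(X'',\Theta'')$, and let $Z''$ be the image of $Z$ in $X''$. If $Z''\ne X''$, then $Z''$ is a center of $(X'',\Delta|_{x\times X''})$ for general $x\in X'$. If $Z''=X''$, then $(X',\Delta|_{X'\times y})$ has a center for general $y\in X''$.
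\item Suppose that for each $i$ the effective $\Gamma\equiv\Theta_i$ for which $(X_i,\Gamma)$ has a center are finite in number up to translation. Then $\Delta\ge\pr_i^*\Gamma$ for some $i$ and one such $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) {\it $F$-centers.} Write $(q-1)\Delta={\rm div}(h)$ with $hI_Z\subset I_Z^{[q]}$, and $h=\sum a_j\otimes b_j$ with $(a_j)$ a basis of $H^0(\OO_{X'}((q-1)\Theta'))$. For $(z',z'')\in Z$, the $a_j$ are linearly independent modulo $\m_{z'}^{[q]}$ by \eqref{l-sec}. So $hI_{Z''}\subset\m_{(z',z'')}^{[q]}$ forces $b_jI_{Z''}\subset\m_{z''}^{[q]}$. As $z''\in Z''$ is arbitrary, $b_jI_{Z''}\subset I_{Z''}^{[q]}$, which gives the first assertion. If $Z''=X''$ and $y$ is general, then $J=I_Z\OO_{X'\times y}$ is a non-zero proper ideal with $hJ\subset J^{[q]}$. This gives the second.

{\it Lc centers.} Let $v$ be an lc place with center $Z$. If $Z''\ne X''$, then by the Abhyankar inequality and \cite[2.45]{KM98} the restriction of $v$ to $k(X'')$ is a positive multiple of a divisorial valuation $\ord_E$. Realize $E$ on a smooth (non-proper) model $Y\to X''$ with $K_{Y/X''}=(A(\ord_E)-1)E$. Put $\tilde X=X'\times Y$ and $\tilde E=X'\times E$. Write the pull-back of $\Delta$ as $\beta\tilde E+\tilde\Delta$ with $\tilde E\not\subset\Supp\tilde\Delta$.

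The center of $v$ on $\tilde X$ dominates $E$. Let $(x,y)$ be a general point of it, and let $u$ and $f$ be local equations of $\tilde E$ and $m\tilde\Delta$ there. Since $m\tilde\Delta|_{X'\times y}\in|m\Theta'|$, \eqref{l-sec} gives $f^j|_{X'\times y}\notin\m_x^{[q]}$ for $jm<q$. Hence $u^{q-1}f^j\notin\m_{(x,y)}^{[q]}$. Letting $q\to\infty$ in \eqref{e-br}, we obtain
$$v(\tilde E+\tilde\Delta)\le A_{\tilde X}(v)=v(\Delta)-(A(\ord_E)-1)v(\tilde E).$$
Thus $\beta\ge A(\ord_E)$, and $E$ is an lc place of $\Delta|_{x\times X''}$ for general $x$.

If $Z''=X''$, write $v=\ord_E$ on a smooth model $Y\to X$, so small that $K_Y+E$ is the pull-back of $K_X+\Delta$. For general $y$, the fiber $Y_y$ is an integral local complete intersection birational to $X'$, and $E_y$ is a non-zero effective Cartier divisor on it. On the normalization of $Y_y$, the crepant boundary of $(X',\Delta|_{X'\times y})$ is the pull-back of $E_y$ plus the conductor. It has a coefficient $\ge1$, so this pair is not klt.

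(2) We induct on the number of factors, the case of one factor being trivial. By (1), after interchanging $X'$ and $X''$ if needed, $\Delta|_{X'\times y}\ge\pr_i^*\Gamma$ for general $y$, where $(i,\Gamma)$ may depend on $y$. By \eqref{l-factor}, $m\Gamma\in|m\Theta_i|$. A linear system contains only finitely many translates of an ample divisor, so one pair $(i,\Gamma)$ occurs for a dense set of $y$. Then $\Delta\ge\pr_i^*\Gamma$.
\end{proof}

\subsection{Log canonical centers}
Write $m=rm'$ with $r=p^a$ and $p\nmid m'$, and choose $q=p^s>1$ with $m'\mid q-1$. Put $N=L^r$. Then $(q-1)r\Delta={\rm div}(h)$ for some $h\in H^0(N^{q-1})$, and
\begin{equation}\label{e-phi}
\phi:F^s_*N\to N,\qquad \phi(f)=\Tr^s(hf),
\end{equation}
is a non-zero Cartier structure.

\begin{proof}[Proof of \eqref{t-klt}]
Assume first that $\Theta$ is prime. We may assume $g\ge2$. Let $v=\ord_E$ be an lc place with center $Z$ and put $A=A(v)$. As $v(h)=(q-1)rA$, \eqref{e-tr} gives
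$$v(\phi(f))-(r-1)A\ge q^{-1}\big(v(f)-(r-1)A\big).$$
Therefore
$$M=\{f\in N:v(f)\ge(r-1)A\},\qquad K=\{f\in N:v(f)>(r-1)A\}$$
are Cartier submodules. Since $v$ takes integer values, $N/M$ is nilpotent. Clearly $I_ZM\subset K$, and $K\subset I_Z^{[r]}N$ by \eqref{e-br}. By \eqref{p-key}, $Z$ is a point or a translate of $\Theta$.

\begin{claim}\label{c-pt}
$Z$ is not a point.
\end{claim}

We postpone the proof of the claim. It shows that $Z$ is a translate of $\Theta$ with coefficient one in $\Delta$, so that $\Delta=Z$.

In general, \eqref{l-prod} now shows that $(X,\Delta)$ is klt if $\lfloor\Delta\rfloor=0$. By \eqref{l-factor} we can always write
$$\Delta=\pr_0^*\Delta_0+\sum_{i\in I}\pr_i^*\Gamma_i ,$$
where $\Gamma_i$ is a translate of $\Theta_i$, and $\Delta_0$ is a divisor on $X_0=\prod_{i\notin I}X_i$ with $\lfloor\Delta_0\rfloor=0$. Let $Z$ be an lc center. By \eqref{l-prod} and the cases already treated, $\pr_0(Z)=X_0$, and $\pr_i(Z)$ is $\Gamma_i$ or $X_i$ for $i\in I$. So at the generic point of $Z$, the divisor $\Delta$ is reduced with simple normal crossings, and $Z$ is an intersection of its components. Conversely, each intersection of components of $\lfloor\Delta\rfloor$ is irreducible and generically transversal, so it is an lc center.
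\end{proof}

\begin{proof}[Proof of Claim \ref{c-pt}]
Suppose that $Z$ is a point, which we may take to be the origin. Spread out $X$, $\Theta$, $D$ and a smooth model containing $E$, and pass to a general closed fiber. This preserves the primality of $\Theta$, the center of $v$, and the numbers $A(v)$ and $v(\Delta)$. So we may assume $k=\overline\FF_p$. Let $W=[r]\Theta$, an ample prime divisor. By \eqref{l-sec},
\begin{equation}\label{e-K}
H^0(K\otimes P_y)=0\qquad{\rm for}\ y\notin W.
\end{equation}

{\it Step 1: a rank drops along $W$.} As $M/K$ is a vector space at the origin, $\Lambda(M/K)\cong\OO_{\widehat X}^n$ for some $n$. This sheaf lies in some $\Lambda_e(N)$ and equals its own pull-back by $V^{s}$, so it lies in $\Lambda_0(N)$ by faithful flatness. The sheaves
$$T_e=\Lambda_e(N)/\Lambda(M/K)\subset\Lambda_e(K)$$
satisfy $T_e=V^{es*}T_0$, and their union is $\Lambda(K)\neq0$. Thus $T_0\ne0$, and $\Supp T_0\subset W$ by \eqref{e-K}. Since $\Lambda_0(N)$ is torsion free and $\Lambda(M/K)$ is locally free, this support has codimension one, so it equals $W$. Now $T_0\subset T_1$ gives $[q]W=W$. As $g\ge2$, we have $\langle W\rangle=X$, and $X$ is supersingular by \eqref{t-PR}.

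It follows that every closed point of $X$ has finite order prime to $p$, and that $V^{s*}W=qW$. So the generic length of $T_1$ along $W$ is $q$ times that of $T_0$. Hence the inclusion $\Lambda_0(N)\subset\Lambda_1(N)$ of torsion free sheaves of rank $n$ degenerates along $W$.

Put $\rho(y)=\dim\Lambda(N)\otimes k(y)$. The system $H^0(N_e\otimes P_y)=H^0(N\otimes P_y^{q^e})$ is periodic in $e$. So $\rho(y)$ is the stable rank of the semilinear endomorphism given by one period, and $\Lambda_0(N)\otimes k(y)$ surjects onto $\Lambda(N)\otimes k(y)$. This surjection factors through $\Lambda_1(N)\otimes k(y)$. Since $\Lambda(K)$ is supported on $W$, we conclude that
\begin{equation}\label{e-drop}
\rho(y)=n\ \ {\rm for}\ y\notin W,\qquad \rho(y)<n\ \ \text{for general } y\in W.
\end{equation}

{\it Step 2: the unit roots lie in a fixed number field.} Take a normal projective model of $X$ that contains $E$ and is isomorphic to $X$ away from the origin. Let $Y$ be its normalized blow-up along the fractional ideal $\OO(rAE)$, and let $\mu:Y\to X$ be the induced map. This fractional ideal generates $\OO_Y(\Xi)$, where $\Xi$ is an effective Cartier divisor over the origin with coefficient $rA$ along $E$. For a local section $f$ of $\OO(rAE)$, the product $hf^{q-1}$ is regular. So $h$ defines a section $h'$ of $N'^{\,q-1}$, where $N'=\mu^*N(-\Xi)$. The locus $U'=\{h'\ne0\}$ is the disjoint union of the open set $U=X\setminus\Supp\Delta$ and a closed set $U_0\subset\mu^{-1}(0)$.

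A section of $\omega_Y\otimes N'\otimes\mu^*P_y$ gives a section $f$ of $N\otimes P_y$ with $v(f)+A-1\ge rA$, that is, a section of $K\otimes P_y$. By \eqref{e-K} and duality,
\begin{equation}\label{e-Y}
H^g(Y,(N'\otimes\mu^*P_y)^{-1})=0\qquad{\rm for}\ y\notin W.
\end{equation}

Replacing $\phi$ by an iterate, we may assume that all these data are defined over $\FF_q$. Let $\LL=\LL(N',h')$, a sheaf on $U'$. Let $\mathbb K$ be the number field generated by the $(q-1)$-st roots of unity and by those eigenvalues of Frobenius on $H^{g-1}_c(U_0,\LL)\otimes\Q$ that are algebraic.

Given $y$, choose a power $q'$ of $q$ with $y\in X(\FF_{q'})$ and $(q'-1)y=0$. Rigidify $P_y$ at the origin, let $u_y$ be the section of $P_y^{q'-1}$ with value $1$ there, and put $\chi_y=\LL(P_y,u_y)$. This sheaf on $X_{\FF_{q'}}$ is trivial at the origin, and $\chi_{jy}=\chi_y^j$. Set
$$\zeta_y(t)=L(U_{\FF_{q'}},\LL\otimes\chi_y,t)^{(-1)^{g+1}}.$$

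Apply Subsection \ref{ss-U} to the ample bundle $N\otimes P_y$ on $X$. Modulo $p$, the compactly supported cohomology of $\LL\otimes\chi_y$ on $U$ is concentrated in degree $g$, and by Serre duality it has dimension $\rho(y)$. So $H^g_c(U,\LL\otimes\chi_y)$ is free of rank $\rho(y)$ and the other groups vanish. Frobenius acts invertibly on this lattice. By \eqref{t-EK}, $\zeta_y$ has exactly $\rho(y)$ zeros in the closed unit disc.

If $y\notin W$, then \eqref{e-Y} and d\'evissage give $H^g_c(U',(\LL\otimes\chi_y)/p^j)=0$ for all $j$. The groups at finite level are finite, so the boundary map
$$H^{g-1}_c(U_0,\LL\otimes\chi_y)\to H^g_c(U,\LL\otimes\chi_y)$$
is surjective. But $\chi_y$ is trivial on $U_0$. So each zero of $\zeta_y$ in the disc is a negative power of an eigenvalue of Frobenius on $H^{g-1}_c(U_0,\LL)\otimes\Q$. The zero is algebraic, hence so is the eigenvalue. We conclude that {\it for $y\notin W$, the function $\zeta_y$ has $n$ zeros in the closed unit disc, and they lie in $\mathbb K$.}

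{\it Step 3: Galois conjugation.} The cyclotomic character of ${\rm Gal}(\overline\Q/\mathbb K)$ has open image. Choose $d$ such that this image contains all units congruent to $1$ modulo $d$. Choose a prime $\ell\equiv1\pmod d$ that divides neither $p$, nor $\#X(\FF_q)$, nor the order of the stabilizer of $W$. Then $[\ell]W\ne W$. Otherwise $[\ell]^*W\equiv\ell^2W$ would contain $\ell^{2g}>\ell^2$ distinct translates of $W$.

If $\nu\equiv1$ modulo the order of Frobenius on $X[\ell]$, then $X(\FF_{q^\nu})$ has no $\ell$-torsion. Taking such a $\nu$ large, the Lang-Weil estimate and \eqref{e-drop} give a point $y\in W$ of order prime to $\ell$ with
$$\rho(y)<n\qquad{\rm and}\qquad \ell y\notin W .$$
By the choice of $d$, some $\gamma\in{\rm Gal}(\overline\Q/\mathbb K)$ raises the values of $\chi_y$ to the $\ell$-th power. It fixes the values of $\LL$. Using the same $q'$ for $y$ and $\ell y$, the Euler products give $\gamma(\zeta_y)=\zeta_{\ell y}$. By Step 2, the $n$ zeros of $\zeta_{\ell y}$ in the disc are fixed by $\gamma$. So they are zeros of $\zeta_y$ with the same multiplicities, and $\rho(y)\ge n$. This is a contradiction.
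\end{proof}

\subsection{Multiplicities}
We use the main theorem of \cite{CHMS14}, in the following form. Let $G$ be a pseudo-effective divisor on a smooth projective variety over $k$. If $h^0(nG+H)$ is bounded in $n>0$ for every ample $H$, then $G$ is numerically equivalent to the effective $\mathbb R$-divisor $N_\sigma(G)$.

\begin{proof}[Proof of \eqref{t-gap}]
If $\mult_x(\Delta)\ge g$, then $x$ is an lc center. By \eqref{t-klt}, $\lfloor\Delta\rfloor$ has at least $g$ components. By \eqref{l-factor} they come from distinct factors, and the first assertion follows.

Choose a polarized abelian scheme, over a base $\mathcal B$ of finite type over $\Z$, that has every $g$-dimensional PPAV as a geometric fiber and whose principal polarization is given by a line bundle $L$ (see \cite[Ch. 7]{MFK94}). For $j\geq1$, let $\mathcal B_j\subset\mathcal B$ be the locus where
\begin{equation}\label{e-Bj}
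H^0(\m_0^{(j-1)g}\otimes L^j\otimes P_y)\ne0\qquad\text{for all }y .
\end{equation}
It is closed, because its complement is the image of an open subset of the dual abelian scheme. So $\bigcap_j\mathcal B_j=\mathcal B_1\cap\dots\cap\mathcal B_{j_0}$ for some $j_0$. Put $\delta_g=1/j_0$.

Suppose that $\mult_x(\Delta)>g-\delta_g$, and translate $x$ to the origin. For $j\le j_0$ there is a rational $0<t<j$ with $t\mult_0(\Delta)\ge jg-1$. Then \eqref{e-tr} gives $\tau(X,t\Delta)\subset\m_0^{(j-1)g}$. For $e\gg0$, the sheaf $\tau(X,t\Delta)\otimes L^j$ is a quotient of
$$\mathcal F=F^e_*\big(L^{jp^e}(-\lceil p^et\Delta\rceil)\big).$$
The line bundle here is ample, so no twist $\mathcal F\otimes P_y$ has higher cohomology. For such a sheaf, any surjection $\mathcal F\to k(z)$ is surjective on sections after a general twist \cite[2.1]{Hacon11}. Taking one that factors through $\tau(X,t\Delta)\otimes L^j$, we get \eqref{e-Bj} for general $y$, and so for all $y$. By the choice of $j_0$, \eqref{e-Bj} now holds for every $j$.

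Let $\mu$ be the blow-up of the origin, $E$ the exceptional divisor, and $G=\mu^*\Theta-gE$. By \eqref{e-Bj}, $jG+\mu^*\Theta$ has a non-zero section for every $j\ge0$. In particular $G$ is pseudo-effective. Given $n,b>0$, choose $j\geq0$ and $q$ with $n+j+b+1=q-1$. Multiplying by such a section and using \eqref{l-sec}, we get injections
$$H^0(nG+b\mu^*\Theta)\hookrightarrow H^0(\m_0^{(q-2-b)g}\otimes L^{q-1})\hookrightarrow(\m_0^{(q-2-b)g}+\m_0^{[q]})/\m_0^{[q]} .$$
The last space has dimension at most $\binom{(b+2)g}{g}$, independently of $n$. By \cite{CHMS14}, $G$ is numerically equivalent to an effective $\mathbb R$-divisor. Since its class is rational, we may take this divisor to be rational. Its image is an effective $\Q$-divisor $\Delta'\equiv\Theta$ with $\mult_0(\Delta')\ge g$. By the first assertion, $(X,\Theta)$ is a product of elliptic curves.
\end{proof}

\subsection{Strong $F$-regularity}
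The condition that defines $R$ is an analog, for the kernel of Frobenius, of the Dirac property of Raynaud's theta divisor studied in \cite{Tong10}.

\begin{prop}\label{p-R}
Let $\Theta$ be prime and $g\ge2$. There is at most one effective $R\equiv\Theta$ of index prime to $p$ that has the origin as an $F$-center. It exists if and only if $(X,\Theta)$ is special.
\end{prop}
\begin{proof}
Suppose that $(q-1)R={\rm div}(h)$, with $h\in H^0(L^{q-1}\otimes P_z)$ and $h\m_0\subset\m_0^{[q]}$. For $y\in\Theta$, the divisor $\Theta_y$ contains the origin. Multiplying $h$ by its equation and applying \eqref{l-sec}, we get $y+z\in[q]\Theta$. Hence $[q]\Theta=\Theta+z$, and so $q$ determines $z$. By \eqref{l-sec}, $h$ is determined by its image in the one-dimensional socle of $\OO_X/\m_0^{[q]}$. Any two candidates for $R$ admit a common $q$, so they are equal.

If $R$ exists, then $X$ is supersingular by \eqref{t-PR}, and after translating $\Theta$ we have $[q]\Theta=\Theta$. Choose an isogeny $u:X_0\to X$, where $X_0$ is defined over a finite field and its Frobenius endomorphism is a power of $[q]$. Dividing by the reduced kernel and enlarging the field, we may assume that $u$ is bijective. Then $u^{-1}(\Theta)$ is irreducible and Frobenius-stable, so the divisor $u^*\Theta$ is defined over the finite field. So is its scheme-theoretic stabilizer, which is $\ker u$. Thus $(X,\Theta)$ is special.

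Conversely, if $(X,\Theta)$ is special, we may assume that $[q]\Theta=\Theta$ for some $q=p^s>1$. As $[q]$ is bijective, $V^{s*}\Theta=q\Theta$. The transform of the evaluation ${\rm ev}:L\to k(0)$ is the inclusion $\OO\subset\OO(\Theta)$. The inclusion $\OO(\Theta)\subset\OO(q\Theta)=\Phi(F^s_*L)$ is the transform of a non-zero map $\phi:F^s_*L\to L$. The composite $\OO\subset\OO(q\Theta)$ is the transform of $F^s_*({\rm ev})$, so ${\rm ev}\circ\phi$ factors through $F^s_*({\rm ev})$. Writing $\phi=\Tr^s(h\cdot)$ with $h\in H^0(L^{q-1})$, this says that $h\m_0\subset\m_0^{[q]}$. Take $R=\frac1{q-1}{\rm div}(h)$.
\end{proof}

\begin{proof}[Proof of \eqref{t-F}]
(1) The conditions are necessary, since each pair $(X_i,\Gamma)$ in the statement has an $F$-center. For the converse, assume first that $p\nmid m$. If $\Theta$ is prime and $Z$ is an $F$-center, apply \eqref{p-key} to \eqref{e-phi} with $r=1$, $M=L$ and $K=I_ZL$. Either $Z$ is a translate of $\Theta$, and then $\Delta=Z$, or $g\geq2$ and $Z$ is a point, and then $\Delta$ is a translate of $R$ by \eqref{p-R}. For arbitrary $\Theta$ we conclude by \eqref{l-prod}.

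Now let $m$ be arbitrary and assume the conditions. Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ collects the components with coefficients in $\Z_{(p)}$. A nef line bundle on $X$ is numerically effective, so $\Theta-\Delta_0\equiv\Delta_1'$ for an effective $\Delta_1'$ of index prime to $p$. Average $\Delta_1'$ over a large number, prime to $p$, of general translates. It then shares no component with $\Delta_0$, and its coefficients are smaller than those of all the $\Theta_i$ and $R_i$. So $\Delta_0+\Delta_1'$ satisfies the conditions, and $(X,\Delta_0)$ is strongly $F$-regular by the first case. Hence $(X,\Delta)$ is strongly $F$-regular away from the reduced divisor $C=\Supp\Delta_1$.

Near a given point, $\Delta'=\frac1{q-1}\lceil(q-1)\Delta\rceil$ is sharply $F$-pure for some $q$. The coefficients of $\Delta'-\Delta$ along $C$ are positive. So for $e\gg0$ we have $(q^e-1)\Delta'\ge\lceil(q^e-1)\Delta\rceil+C$, and
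$$\OO_X\to F^{es}_*\OO_X(\lceil(q^e-1)\Delta\rceil+C)$$
splits near the point. By \cite[3.9]{SS10}, such a splitting and strong $F$-regularity away from $C$ imply strong $F$-regularity.

(2) Let $D\in|p^a\Theta|$ have equation $f$. By duality, $f\mapsto\Tr^a(f\cdot)$ identifies $H^0(L^{p^a})$ with ${\rm Hom}(F^a_*\OO_X,L)$, and the image of $\Tr^a(f\cdot)$ is $\tau(X,\Delta)\otimes L$. Its transform is a map $\Phi(L)\to V^{a*}k(0)=\OO_{\ker V^a}$. We define $S_D$ by the annihilator of the image of this transform. The composite $F^a_*\OO_X\to L\to k(x)$ vanishes if and only if its transform does, that is, if and only if $S_D\subset\Theta_x$.

(3) We may assume $g\ge2$, so that $X$ is not supersingular. Suppose that $\tau(X,\Delta)\subset\m_x$. Then $K=\tau(X,r\Delta)N$ is a Cartier submodule for \eqref{e-phi}, and $K\subset\m_x^{[r]}N$. By \eqref{e-supp} and \eqref{l-sec}, $\Sigma=\Supp\Lambda_0(K)$ is a non-empty proper closed set. Since $\Lambda_0(K)\subset V^{s*}\Lambda_0(K)$, we have $[q]\Sigma\subset\Sigma$. Some component of maximal dimension is therefore fixed by a power of $[q]$, and it is a point by \eqref{t-PR}.

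So $\Lambda(K)$ has a closed associated point. By \eqref{e-tor}, $H^g(K\otimes P_y)\ne0$ for some $y$, which gives a non-zero map $K\otimes P_y\to\OO_X$. In codimension one, $K$ agrees with $N(-\lfloor r\Delta\rfloor)$, whose class is that of the fractional part $\{r\Delta\}$. Thus $-\{r\Delta\}$ is numerically effective. Hence $r\Delta$ is integral and $m$ is a power of $p$.
\end{proof}

\begin{rmk}\label{r-ex}
Let $\Theta$ be prime and $g\ge2$, and choose $S\subset\ker V$ of length two. As $\ker V$ is Gorenstein, the divisors $D\in|p\Theta|$ with $S_D\subset S$ form a pencil. By \eqref{l-factor}, its general member has $\lfloor\frac1pD\rfloor=0$. The set $\{x:x+S\subset\Theta\}$ is cut out on a translate of $\Theta$ by a section of an ample line bundle, so it is not empty. Thus $(X,\frac1pD)$ is klt, but it is neither strongly $F$-regular nor sharply $F$-pure.
\end{rmk}

\end{document}
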